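\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Gonchar--Rakhmanov--Stahl theorem with arbitrary weights,\\ and its converse}
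\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of the weighted P\'olya--Tchebotarev problem have a symmetry known as the S-property. By theorems of Stahl and of Gonchar and Rakhmanov, a contour with this property attracts the zeros of non-hermitian orthogonal polynomials, provided that the weight is continuous and nonzero outside a set of capacity zero.

We prove that no regularity of the weight is needed, whereas the symmetry is indispensable. On an S-curve with connected complement, the zeros follow the equilibrium measure as soon as the weight is nonzero almost everywhere. The weight may even be the jump of a holomorphic function of unrestricted growth. On a smooth contour without the S-property, a generic smooth weight has no limiting zero distribution, and in the absence of an external field its Pad\'e approximants diverge in measure on every disc.

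The main tool is a reflection principle for subharmonic limits which uses only angular boundary values. It also applies to Hermite--Pad\'e polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic feature of orthogonal polynomials is that their zeros forget the weight and remember only the geometry. The model statement is due to Erd\H os and Tur\'an \cite{ET}: for every weight that is positive almost everywhere on $[-1,1]$, the zeros are asymptotically distributed according to the equilibrium measure of the interval. Its proofs rely on positivity.

Positivity is lost in Pad\'e approximation, in complex matrix models and in the quadrature of oscillatory integrals. There one meets polynomials $Q_n\not\equiv0$ of degree at most $n$ which satisfy the \emph{non-hermitian} orthogonality relations
\begin{equation}\label{eq:ortho}
\int_\Gamma Q_n(z)\,z^k\,\ee^{-2n\Phi(z)}\,w(z)\dd z=0,\qquad k=0,\dots,n-1,
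\end{equation}
on a contour $\Gamma\subset\C$, with $\Phi$ analytic and $w$ complex valued.

Nuttall and Singh \cite{NS} found the zero distribution for $\Phi=0$ and sufficiently regular nonvanishing weights on contours of minimal capacity, such as the P\'olya--Tchebotarev continua. Stahl \cite{St86,St97} isolated the relevant feature of these contours, the \emph{S-property}, and built on it his convergence theorem for Pad\'e approximants of functions with branch points. Gonchar and Rakhmanov \cite{GR} extended the method to external fields. Their theorem says that if $\Gamma$ has the S-property in the field $\re\Phi$, the support of its equilibrium measure has connected complement, and $w$ is continuous and nonzero outside a set of capacity zero, then the zeros follow the equilibrium measure. This theorem is the main reason for constructing S-curves through max-min energy problems, as was done by Rakhmanov \cite{Ra12}, by Kuijlaars and Silva \cite{KS} and, for semiclassical fields, by Alves and Silva \cite{AS}.

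Once the contours are known to exist, two questions remain. The first is how much has to be assumed about the weight. On an interval, Magnus \cite{Ma} treated weights with continuous argument, and Baratchart, K\"ustner and Totik \cite{BKT} treated measures whose argument has bounded variation; see also \cite{BY1}. On curved contours, Baratchart and Yattselev \cite{BY2,BY3} obtained strong asymptotics for Dini-continuous densities. All these results restrict the oscillation of $\arg w$.

The second question is whether the S-property is really needed. For an analytic weight the question does not arise, because the contour can be deformed into an S-curve. For other weights the symmetry is generally regarded as the right assumption (see \cite[Section~1]{BY2} and \cite[Section~1.1]{Ra12}), but we know of no theorem to that effect.

We answer both questions. To illustrate, let $\Gamma$ be a single smooth arc and let $\pi_n$ be the diagonal Pad\'e approximants at $\infty$ of a function $f$ holomorphic in $\overline\C\setminus\Gamma$. Here the S-property means that $\Gamma$ is a segment, and our results give the following alternative.
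\begin{itemize}
\item If $\Gamma$ is a segment, then $\pi_n\to f$ in capacity whenever the angular limits of $f$ from the two sides exist and differ almost everywhere. Nothing is assumed about the growth of $f$ near $\Gamma$.
\item If $\Gamma$ is not a segment, then there are weights $w$, arbitrarily close to $1$ in $C^\infty$, such that for $f(z)=\int_\Gamma w(t)(z-t)^{-1}\dd t$ the sequence $(\pi_n)$ converges in measure on no disc in the plane.
\end{itemize}
The same alternative holds for systems of arcs and, in terms of zeros, in the presence of an external field. In this sense S-curves are exactly the contours on which there is an Erd\H os--Tur\'an theorem for non-hermitian orthogonality.

\section{Statement of results}

\subsection{Equilibrium measures and the S-property}\label{sec:pot}

We refer to \cite{Ran,ST} for potential theory, and write $U^\mu(z)=-\int\log|z-t|\dd\mu(t)$. Sets of capacity zero are called polar.

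Let $\Gamma\subset\C$ be a compact set of positive capacity and zero area, and let $\phi$ be harmonic in an open set $\Ocal\supset\Gamma$. The \emph{equilibrium measure} $\lambda$ minimizes $\int U^\mu\dd\mu+2\int\phi\dd\mu$ among probability measures $\mu$ on $\Gamma$. Put $S=\supp\lambda$. There is a constant $\ell$ for which
\begin{equation}\label{eq:EL}
D:=U^\lambda+\phi-\ell\quad\text{satisfies}\quad D\le0\text{ on }S,\qquad D\ge0\text{ on $\Gamma$ outside a polar set}.
\end{equation}
By the maximum principle, $U^\lambda$ is bounded above on $\C$.

\begin{definition}
The set $\Gamma$ has the \emph{S-property} in the field $\phi$ if there is a compact polar set $e\subset S$ such that, near each point of $S\setminus e$, the set $S$ is an analytic arc along which the derivatives of $D$ in the two normal directions are equal.
\end{definition}

By a \emph{smooth contour} we mean a finite union of oriented compact $C^\infty$ Jordan arcs that meet only at endpoints. For such a contour, $C^\infty(\Gamma)$ is the product of the Fr\'echet spaces of smooth complex functions on its arcs.

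\subsection{The class of admissible weights}

As in \cite{GR}, we encode a weight as the jump of a holomorphic function.

\begin{definition}\label{def:jump}
A function $f$ holomorphic in $\Ocal\setminus\Gamma$ \emph{jumps across} $S$ if, at almost every $x\in S\setminus e$ with respect to arc length, it has finite angular limits $f_+(x)$ and $f_-(x)$ from the two sides, and $f_+(x)\ne f_-(x)$. It is understood that $f$ is defined near the vertex of each Stolz angle at such a point.
\end{definition}

\begin{example}\label{ex:measure}
Let $\mu$ be a finite complex measure on $S$. By the theorems of Fatou and Privalov, $f(z)=\int(z-t)^{-1}\dd\mu(t)$ has angular limits almost everywhere, and $f_--f_+=2\pi\ii\,\mathrm d\mu/\mathrm dt$. Hence $f$ jumps across $S$ exactly when the density of $\mu$ is nonzero almost everywhere. The argument of the density and the singular part of $\mu$ are arbitrary. Definition~\ref{def:jump} also allows non-integrable jumps, essential singularities on $S$, and poles accumulating on $S$.
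\end{example}

Let $W_n$ be holomorphic and zero free in $\Ocal$, with $-\frac1{2n}\log|W_n|\to\phi$ locally uniformly. The main example is $W_n=\ee^{-2n\Phi}$ with $\phi=\re\Phi$. Let $Q_n\not\equiv0$ be any polynomials with $\deg Q_n\le n$ and
\begin{equation}\label{eq:ortho2}
\oint Q_n(t)\,t^k\,W_n(t)f(t)\dd t=0,\qquad k=0,\dots,n-1.
\end{equation}
The integral is over a cycle in $\Ocal\setminus\Gamma$ with index one on $\Gamma$ and index zero outside $\Ocal$. In the situation of Example~\ref{ex:measure}, this is orthogonality with respect to $W_n\dd\mu$. The \emph{functions of the second kind} are
\begin{equation}\label{eq:Rn}
R_n(z)=\frac1{2\pi\ii}\oint\frac{Q_n(t)W_n(t)f(t)}{z-t}\dd t,\qquad z\in\C\setminus\Gamma,
\end{equation}
where the cycle has index zero at $z$. We write $\nu_n$ for the zero counting measure of $Q_n$ divided by $n$.

\subsection{The main theorems}

\begin{theorem}\label{thm:main}
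Suppose that $\Gamma$ has the S-property in the field $\phi$, that $\C\setminus S$ is connected, and that $f$ jumps across $S$. Then $\nu_n\to\lambda$ weakly. If $\C\setminus\Gamma$ is connected, then also
\[
|R_n/Q_n|^{1/2n}\longrightarrow\exp(U^\lambda-\ell)
\]
in capacity on compact subsets of $\C\setminus\Gamma$.
\end{theorem}

Some assumption on $f$ is unavoidable, since Pad\'e approximants of general holomorphic functions can diverge in capacity \cite{Lu,Ra80}. Nor can an exceptional set of small positive length be allowed, as a weight vanishing on a short subinterval of $[-1,1]$ shows. The connectedness of $\C\setminus S$ is the same hypothesis as in \cite{GR}, and we do not remove it.

\begin{theorem}\label{thm:converse}
Let $\Gamma$ be a smooth contour with connected complement, let $\Phi$ be holomorphic near $\Gamma$, and put $\phi=\re\Phi$. Suppose that $S$ is also a smooth contour and that $\Gamma$ does not have the S-property. Then there are $\delta>0$ and a residual set of weights $w\in C^\infty(\Gamma)$ with the following properties.
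\begin{enumerate}[(1)]
\item For every open disc $\Delta\subset\C$ there are infinitely many $n$ for which the solution of \eqref{eq:ortho} is unique up to a factor and has at least $\delta n$ zeros in $\Delta$. In particular, $(\nu_n)$ does not converge.
\item If $\Phi=0$, the diagonal Pad\'e approximants of $\int_\Gamma w(t)(z-t)^{-1}\dd t$ are unbounded in measure on every disc.
\end{enumerate}
\end{theorem}

Nowhere vanishing weights form a nonempty open set, so the residual set contains some of them. When $\Phi=0$ we have $S=\Gamma$, and the assumption on $S$ is automatic.

Recall that $\pi_n=P_n/Q_n$, where $\deg P_n,\deg Q_n\le n$ and $Q_nf-P_n=O(z^{-n-1})$ at $\infty$. The two theorems combine into the following characterization.

\begin{corollary}\label{cor:pade}
For a smooth contour $\Gamma$ with connected complement, the following are equivalent.
\begin{enumerate}[(i)]
\item $\Gamma$ has the S-property in the field $\phi=0$.
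\item For every $f$ that is meromorphic in $\overline\C\setminus\Gamma$, finite at $\infty$ and jumps across $\Gamma$, we have $\pi_n\to f$ in capacity on compact subsets of $\C\setminus\Gamma$.
\item For every nowhere vanishing $w\in C^\infty(\Gamma)$, the approximants $\pi_n$ of the Cauchy transform of $w$ converge in measure on some disc.
\end{enumerate}
When they hold, $|f-\pi_n|^{1/2n}\to\ee^{-g_\Gamma}$ in capacity in (ii), where $g_\Gamma$ is the Green function with pole at $\infty$.
\end{corollary}

We next turn to the possibly unbounded contours of \cite{AS}. There $\Phi$ is a rational function with a pole at $\infty$ plus a real linear combination of logarithms. The main theorem of \cite{AS} provides, in each admissible class, a max-min contour $\Gamma_0$ which is a finite union of arcs. The support $S$ of its equilibrium measure $\lambda$ is a compact finite union of analytic arcs avoiding the singularities of $\Phi$, the S-property holds, and $D\ge0$ on $\Gamma_0$ away from those singularities. Fix a branch of $\Phi$ that is continuous on $\Gamma_0$ outside a finite set.

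\begin{corollary}\label{cor:AS}
Suppose that $\C\setminus S$ is connected. Let $\mu$ be a finite complex measure on $\Gamma_0$, without mass at the singularities of $\Phi$, whose density is nonzero almost everywhere on $S$. If $Q_n\not\equiv0$, $\deg Q_n\le n$ and $\int Q_nz^k\ee^{-2n\Phi}\dd\mu=0$ for $0\le k<n$, then $\nu_n\to\lambda$.
\end{corollary}

Our argument is local, so it also covers multiple orthogonality of Angelesco type.

\begin{theorem}\label{thm:HP}
Let $\Gamma_1,\dots,\Gamma_r$ be disjoint compact sets of zero area with connected complements. Let $\lambda_j$ be a measure of mass $c_j>0$ on $\Gamma_j$, where $\sum c_j=1$, and put $\lambda=\sum\lambda_j$. Suppose that $\lambda_j/c_j$ is the equilibrium measure of $\Gamma_j$ in the field $U^{\lambda-\lambda_j}/(2c_j)$, and that $\Gamma_j$ has the S-property in this field. Let $f_j$ be holomorphic in $\overline\C\setminus\Gamma_j$ and jump across $\supp\lambda_j$. If $Q_n\not\equiv0$, $\deg Q_n\le n$, and
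\[
Q_nf_j-P_{n,j}=O(z^{-n_j-1}),\qquad j=1,\dots,r,
\]
for some polynomials $P_{n,j}$ and integers $n_j$ with $n_j/n\to c_j$, then $\nu_n\to\lambda$.
\end{theorem}

For disjoint real intervals, the assumptions on the $\lambda_j$ are met by the usual Angelesco vector equilibrium measure.

\subsection{Strategy}

Following Stahl and Gonchar--Rakhmanov, we pass to subsequential limits $u$ of $\frac1n\log|Q_n|$ and $v$ of $\frac1n\log|R_n|$. We show that
\[
\max\bigl(u+U^\lambda,\;v-U^\lambda+2\ell\bigr)
\]
is subharmonic across $\Gamma$. It is bounded above, hence constant, and Theorem~\ref{thm:main} follows. Comparing the subharmonic limits of the terms of a linear relation is a device familiar from the work of Eremenko and Sodin \cite{ES}.

The difficulty is subharmonicity across $S$. As in \cite{St86,GR}, we test the orthogonality against a reflected copy of $Q_n$, which produces a positive function $|g|^2$ on the arc. For a continuous weight, the integral of $|g|^2w$ over a short arc cannot cancel. For a rough weight it can, because $|g|^2$ may concentrate on the small set where $w$ oscillates. We enclose that set in the tents of a Luzin--Privalov sawtooth domain, and give $g$ a zero above each tent, with multiplicity proportional to the size of the tent. These zeros make the tents harmless. They are too few to affect $n$-th root estimates.

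For Theorem~\ref{thm:converse} we split $2\lambda$ into two charges and move the lighter one slightly off $\Gamma$. The lack of symmetry lets us do this so that a polynomial of degree at most $(1-\delta)n$, with zeros on the displaced charge, is orthogonal up to an exponentially small error. A small change of the weight removes the error, and the remaining $\delta n$ zeros can be placed anywhere.

\subsection{Organization of the paper}

Section~\ref{sec:local} contains the reflection principle. Section~\ref{sec:global} derives Theorems~\ref{thm:main} and~\ref{thm:HP} and Corollary~\ref{cor:AS} from it. Section~\ref{sec:converse} proves Theorem~\ref{thm:converse} and Corollary~\ref{cor:pade}. Three routine lemmas are collected in Appendix~\ref{app}.

\section{A reflection principle}\label{sec:local}

\subsection{Exponents and density points}

We say that holomorphic functions $F_n$ on an open set have \emph{exponent} $\psi$ if $\frac1n\log|F_n|$ is locally uniformly bounded above and, on each component, converges either in $L^1_{\rm loc}$ to a subharmonic function $\psi$, or locally uniformly to $\psi\equiv-\infty$. The index may run along a subsequence. We use two standard facts \cite[Theorem~4.1.9]{Ho}. A local uniform upper bound guarantees an exponent along some subsequence. Moreover (Hartogs' lemma), if $\psi\le\psi_1$ on a compact set and $\psi_1$ is continuous, then $\frac1n\log|F_n|\le\psi_1+o(1)$ uniformly on that set.

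Throughout this section $z=x+\ii y$, and we fix the following data.
\begin{itemize}
\item A disc $\DD$ centered on $\R$, a polar set $X$ relatively closed in $\DD\setminus\R$, and $\DD'=\DD\setminus(\R\cup X)$.
\item A function $f$ holomorphic in $\DD'$ which jumps across $\R\cap\DD$.
\item Functions $A_n$ and $H_n$ holomorphic in $\DD$, with exponents $\alpha\not\equiv-\infty$ and $h$, such that
\[
R_n=A_nf+H_n
\]
has an exponent $v$ in $\DD'$.
\end{itemize}
Each of $|R_n|$ and $|H_n|$ is at most $|A_nf|$ plus the other. Therefore
\begin{equation}\label{eq:max}
\max(\alpha,v)=\max(\alpha,h)
\end{equation}
almost everywhere in $\DD'$, and hence everywhere in $\DD'$. In particular $v$ is bounded above near $X$ and extends subharmonically across $X$. On $\R$ we \emph{define} $v=\max(\alpha,h)$. Then \eqref{eq:max} holds in all of $\DD$.

For $g\in L^2(\R)$, let $\Mcal g(x)$ be the supremum over $y>0$ of the Poisson integral of $|g|$ at $x+\ii y$. The Hardy--Littlewood theorem \cite[Chapter~I]{Ga} gives $\|\Mcal g\|_2\le C_0\|g\|_2$ with an absolute constant $C_0$. We set $\eps_0=1/(50C_0^2)$.

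\begin{lemma}\label{lem:density}
Almost every point of $\R\cap\DD$ is a density point of a closed set $E\subset\R$ with the following property. There are $r_0>0$ and $c_+\ne c_-$ such that, for each $t\in E$, the cones $\{|x-t|<\pm y<r_0\}$ lie in $\DD'$, and on them
\begin{equation}\label{eq:cone}
|f-c_\pm|\le\eps_0|c_+-c_-|.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $r_0,c_+,c_-$, the set of all $t$ with this property is closed, because the cones are open. Letting $r_0$ and the real and imaginary parts of $c_\pm$ be rational, we obtain countably many closed sets. They cover almost all of $\R\cap\DD$, since $f$ jumps. The claim follows from Lebesgue's density theorem.
\end{proof}

\subsection{The key estimate}

Informally, the next proposition says that multiplication by the jump of $f$ cannot remove all the local frequencies of $A_n$.

\begin{proposition}\label{prop:key}
Let $x_0$ be a point as in Lemma~\ref{lem:density}. There do not exist a real affine function $L$ and numbers $0\le p<q$ such that $v(x_0)=L(x_0)$ and, as $z\to x_0$ with $y\neq0$,
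\begin{equation}\label{eq:forbidden}
\alpha(z)\le L(z)+p|y|+o(|z-x_0|),\qquad v(z)\le L(z)-q|y|+o(|z-x_0|).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that they exist. We may take $x_0=0$. Multiplying $A_n,H_n,R_n$ by $\ee^{-n\Lambda}$, where $\Lambda$ is complex affine with $\re\Lambda=L$, we may also take $L=0$.

If $\alpha(0)<0$, then $h(0)=0$ and $\alpha$ is less than a negative constant near $0$. By \eqref{eq:max}, $h\le-q|y|+o(|z|)$ off $\R$. This contradicts the sub-mean value inequality for $h$ at $0$. Hence $\alpha(0)=0$.

\medskip\noindent\emph{Step 1: rescaling.}
Put $\kappa=(q-p)/4$ and $K=p+2\kappa$. Fix $\eps\in(0,\frac14)$. Below, $C$ denotes constants that depend only on $p$ and $q$. All estimates are for large $n$, so that factors independent of $n$ can be absorbed in exponentials.

Replace $z$ by $rz$ for a small fixed $r>0$, and normalize logarithms by $N=rn$ instead of $n$. If $r$ is small enough, then in the new variable
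\[
\alpha,\,h\le p|y|+\eps\quad\text{for }|z|<3,\qquad v\le-q|y|+\eps\quad\text{for }|z|<3,\ y\ne0.
\]
We may also assume that the cones in \eqref{eq:cone} have height greater than $3$, and that $[-2,2]\setminus E$ has measure less than $\eps$. Choose $x_1\in E\cap[-1-\eps,-1]$ and $x_2\in E\cap[1,1+\eps]$, and set
\[
\Pi=\{x_1\le x\le x_2,\ |y|\le1\},\qquad d(x)=\dist(x,E).
\]
Then $d<\eps$ on $[x_1,x_2]$, and \eqref{eq:cone} holds at all points of $\Pi$ with $\pm y>d(x)$. In particular it holds on $\partial\Pi\setminus\R$. We have
\begin{equation}\label{eq:AR}
|A_n|,\,|H_n|\le\ee^{N(p|y|+C\eps)}\ \text{ on }\Pi,\qquad |R_n|\le\ee^{N(-q|y|+C\eps)}\ \text{ on }\partial\Pi\setminus\R .
\end{equation}
Indeed, Hartogs' lemma gives the bounds for $A_n$ and $H_n$, and the bound for $R_n$ where $|y|\ge\eps$. Where $|y|<\eps$ we use $R_n=A_nf+H_n$ and the boundedness of $f$.

\medskip\noindent\emph{Step 2: the test function.}
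For each component $I$ of $[x_1,x_2]\setminus E$, let $\zeta_I$ be the point at height $|I|$ above the midpoint of $I$, and let $m_I=\lfloor2KN|I|\rfloor$. Then $\sum m_I\le2KN\eps$, so the following products are finite:
\[
G(z)=\prod_I\bigl((z-\zeta_I)(z-\bar\zeta_I)\bigr)^{m_I},\qquad B(z)=\prod_I\Bigl(\frac{z-\zeta_I}{z-\bar\zeta_I}\Bigr)^{m_I}.
\]
Define
\[
g(z)=A_n(z)G(z)\ee^{-N\kappa z^2},\qquad g^*(z)=\overline{g(\bar z)}.
\]
Since $|G|\le4^{\deg G}\le\ee^{CN\eps}$ on $\Pi$,
\begin{equation}\label{eq:g}
|g|,\,|g^*|\le\exp\bigl(N(p|y|-\kappa x^2+\kappa y^2+C\eps)\bigr)\quad\text{on }\Pi.
\end{equation}
The function $H_nG\ee^{-N\kappa z^2}g^*$ is holomorphic on $\Pi$. Therefore
\begin{equation}\label{eq:small}
\Bigl|\oint_{\partial\Pi}fgg^*\dd z\Bigr|=\Bigl|\oint_{\partial\Pi}R_nG\ee^{-N\kappa z^2}g^*\dd z\Bigr|\le\ee^{N(-2\kappa+C\eps)}.
\end{equation}
Here we used \eqref{eq:AR}, \eqref{eq:g} and the inequality
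\[
-4\kappa|y|-2\kappa x^2+2\kappa y^2\le-2\kappa(|y|+x^2)\le-2\kappa\quad\text{on }\partial\Pi.
\]

\medskip\noindent\emph{Step 3: the size of $g$ on the tents.}
From now on, $\|g\|_2$ and $\Mcal g$ refer to the restriction of $g$ to $[x_1,x_2]$. The function $g\,\ee^{\ii KNz}/B$ is holomorphic on the upper half of $\Pi$, and has modulus $|g|$ on $[x_1,x_2]$.

On the three other sides of this half, $|z-\zeta_I|\ge|I|/2$. Hence $|z-\bar\zeta_I|\le5|z-\zeta_I|$ and $|B|\ge\ee^{-CN\eps}$ there. By \eqref{eq:g} and the choice of $K$, on these sides
\[
|g\,\ee^{\ii KNz}/B|\le\ee^{N(-\kappa(y+x^2)+C\eps)}\le\eta:=\ee^{N(-\kappa+C\eps)}.
\]
By the maximum principle, the left-hand side is at most $\eta$ plus the Poisson integral of $|g|$ throughout the upper half of $\Pi$. Thus
\begin{equation}\label{eq:poisson}
|g(z)|\le|B(z)|\,\ee^{KNy}\bigl(\eta+\Mcal g(x)\bigr),\qquad x_1<x<x_2,\quad 0\le y\le1.
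\end{equation}
The same bound holds for $g^*$.

Now let $x\in I$ and $y=d(x)\le|I|/2$. Then $|z-\bar\zeta_I|^2\le\frac52|I|^2$, so
\[
\Bigl|\frac{z-\zeta_I}{z-\bar\zeta_I}\Bigr|^2=1-\frac{4y|I|}{|z-\bar\zeta_I|^2}\le\ee^{-y/|I|}.
\]
Since $m_I\ge2KN|I|-1$, it follows that $|B(z)|\le\ee^{1/4}\ee^{-KNy}$. This is also true for $x\in E$, where $y=0$. Inserting it in \eqref{eq:poisson} gives
\begin{equation}\label{eq:tent}
|g(x\pm\ii d(x))|\le2\bigl(\eta+\Mcal g(x)\bigr),\qquad x_1<x<x_2.
\end{equation}

\medskip\noindent\emph{Step 4: there is no cancellation.}
In \eqref{eq:small}, write $f=c_\pm+(f-c_\pm)$ on the upper and lower halves of $\partial\Pi$. By Cauchy's theorem, the constants contribute $(c_--c_+)\|g\|_2^2$. In the two remaining integrals, deform the paths to the graphs $y=\pm(d(x)+t)$, joined to $x_1$ and $x_2$ by vertical segments of length $t$. The deformation takes place inside the cones. Using \eqref{eq:cone} and $|d'|\le1$, and letting $t\to0$, we find
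\[
\|g\|_2^2\le\ee^{N(-2\kappa+C\eps)}+2\sqrt2\,\eps_0\int_{x_1}^{x_2}|g(x+\ii d(x))|\,|g(x-\ii d(x))|\dd x .
\]
By \eqref{eq:tent}, the last term is at most $16\sqrt2\,\eps_0(3\eta^2+C_0^2\|g\|_2^2)$. Since $16\sqrt2\,\eps_0C_0^2<\frac12$, we conclude that
\begin{equation}\label{eq:norm}
\|g\|_2^2\le\ee^{N(-2\kappa+C\eps)}.
\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.}
Let $\langle\cdot\rangle$ denote the area mean over $|z|<\eps$. From \eqref{eq:poisson} and \eqref{eq:norm} we get $\langle|g|^2\rangle\le\ee^{N(-2\kappa+C\eps)}$. By Jensen's inequality,
\[
\tfrac1N\langle\log|g|\rangle\le-\kappa+C\eps.
\]
On the other hand, $\frac1N\langle\log|A_n|\rangle\to\langle\alpha\rangle\ge\alpha(0)=0$ and $\langle\re z^2\rangle=0$. Also $\langle\log|z-\zeta|\rangle\ge\log\eps-1$ for every $\zeta\in\C$, and $\deg G\le4KN\eps$. Letting $n\to\infty$, we obtain
\[
4K\eps(\log\eps-1)\le-\kappa+C\eps .
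\]
The constants $K$, $\kappa$ and $C$ do not depend on $\eps$, so this fails for small $\eps$.
\end{proof}

\subsection{Subharmonicity across the arc}

\begin{theorem}\label{thm:reflection}
The function $\psi=\max(\alpha-|y|,\,v+|y|)$ is subharmonic in $\DD$. If $\psi$ is harmonic in $\DD$, then neither $\alpha-|y|$ nor $v+|y|$ is strictly less than $\psi$ throughout $\DD'$.
\end{theorem}

\begin{proof}
Put $k_0=\max(\alpha,h)$ and $k=\psi+|y|=\max(\alpha,v+2|y|)$. By \eqref{eq:max}, $k_0\le k\le k_0+2|y|$. Hence $k$ is upper semicontinuous and has the sub-mean value property at real points. It is subharmonic off $\R$, and therefore in $\DD$.

Let $\Delta$ be a disc centered on $\R$ whose closure lies in $\DD$. Let $\hat k$ be the Poisson modification of $k$ in the two halves of $\Delta$. It is subharmonic in $\DD$ and harmonic in $\Delta\setminus\R$. It satisfies $\hat k\ge k$, with equality on $\R$ and outside $\Delta$. In $\Delta$, its Riesz measure $\varrho$ is carried by $\R$.

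By Lemma~\ref{lem:diff}, for almost every $x_0\in\R\cap\Delta$ there is an affine function $L$ with $L(x_0)=\hat k(x_0)=v(x_0)$ and
\[
\hat k\le L+p|y|+o(|z-x_0|),\qquad p=\pi\varrho'(x_0).
\]
Since $\alpha\le\hat k$ and $v\le\hat k-2|y|$, this gives \eqref{eq:forbidden} with $q=2-p$. By Proposition~\ref{prop:key}, $p\ge1$ almost everywhere.

Thus $\varrho\ge\mathrm dx/\pi$, which is the Riesz measure of $|y|$. Consequently $\hat k-|y|$ is subharmonic in $\Delta$. It is upper semicontinuous on $\overline\Delta$, and it agrees with $\psi$ at the center and on $\partial\Delta$. So $\psi$ has the sub-mean value property at real points, and the first claim follows.

Now let $\psi$ be harmonic, and note that $\psi=v$ on $\R$. Suppose that $\alpha-|y|<\psi$ in $\DD'$. By the maximum principle the same holds in $\DD\setminus\R$. Hopf's lemma in the two half-discs gives $\alpha\le\psi+(1-c)|y|$ near the center of $\DD$, for some $c\in(0,1)$. We also have $v\le\psi-|y|$. Hence \eqref{eq:forbidden} holds at all real points near the center, with $p=1-c$, $q=1$ and $L$ the tangent plane of $\psi$. This contradicts Proposition~\ref{prop:key}. If instead $v+|y|<\psi$ in $\DD'$, the same argument applies with $p=1$ and $q=1+c$.
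\end{proof}

\section{Zero distribution on S-curves}\label{sec:global}

\subsection{Gluing along the contour}

Assume that $\Gamma$ has the S-property. Near a point of $S\setminus e$, the function $D$ is continuous, vanishes on the arc and is harmonic on both sides. By Schwarz reflection, its restriction to one side extends across the arc to a harmonic function $-\eta$. The S-property says that $D=\eta$ on the other side.

The normal derivative of $\eta$ toward the first side is $\pi$ times the density of $\lambda$. It is nonnegative, analytic and not identically zero. We add its isolated zeros to $e$, which remains compact and polar. Near every point of $S\setminus e$ there is then a conformal coordinate $x+\ii y$, with $y=\eta$, in which
\begin{equation}\label{eq:coord}
S=\{y=0\},\qquad D=-|y|.
\end{equation}
By \eqref{eq:EL}, the part of $\Gamma\setminus S$ in this neighborhood is polar.

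\begin{proposition}\label{prop:glue}
Suppose that $f$ jumps across $S$. Let $A_n$ and $H_n$ be holomorphic in $\Ocal$, with exponents $\alpha$ and $h$, where $\alpha\not\equiv-\infty$ on each component. Let $v$ be the exponent of $A_nf+H_n$ in $\Ocal\setminus\Gamma$. Put $a=\alpha+D$ and $b=v-D$.
\begin{enumerate}[(1)]
\item The function $\max(a,b)$ extends subharmonically from $\Ocal\setminus\Gamma$ to $\Ocal\setminus e$.
\item If the extension is harmonic, then neither $a$ nor $b$ is strictly less than it throughout $\Ocal\setminus\Gamma$.
\end{enumerate}
The same holds with $D$ replaced by any positive multiple of it.
\end{proposition}

\begin{proof}
Since $\Gamma$ has zero area, subharmonic extensions are unique, and (1) is a local statement. Near $S\setminus e$ we apply Theorem~\ref{thm:reflection} in the coordinate \eqref{eq:coord}. This gives (1) there, and it also gives (2).

Let $\Delta$ be a disc with closure in $\Ocal\setminus S$. Here $D$ is harmonic. Choose continuous subharmonic functions $a_j>a$ decreasing to $a$ on $\Delta$, and let $x\in\Gamma\cap\Delta$. As in \eqref{eq:max},
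\[
\max(b,\,a-2D)=\max(h-D,\,a-2D)\quad\text{in }\Delta\setminus\Gamma.
\]
If $D(x)\ge0$, then $a-2D<a_j$ near $x$ by upper semicontinuity. So $\max(b,a_j)=\max(h-D,a_j)$ near $x$, and the right-hand side is subharmonic. If $D(x)<0$, then $\Gamma$ is polar near $x$, and $b$ extends because it is bounded above.

Thus $\max(b,a_j)$ extends subharmonically to $\Delta$, and (1) follows on letting $j\to\infty$. Multiplying $D$ by a positive constant changes nothing in the argument.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Normalize $Q_n$ by $\max_{|z|=1}|Q_n|=1$. For $z\in\Ocal$, let $H_n(z)$ be the integral in \eqref{eq:Rn} over a cycle that surrounds both $\Gamma$ and $z$. Then $H_n$ is holomorphic in $\Ocal$, and the residue theorem gives
\[
R_n=Q_nW_nf+H_n\quad\text{in }\Ocal\setminus\Gamma.
\]
The functions $Q_n$, $H_n$ and $R_n$ grow at most exponentially in $n$ on compact subsets of their domains. So every subsequence has a further subsequence along which they have exponents $u$, $h$ and $v$.

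The normalization gives $u\not\equiv-\infty$ and $u\le\log^+|z|$. By orthogonality, $R_n=O(z^{-n-1})$ at $\infty$, so $v\le C-\log|z|$ near $\infty$. Near $\Gamma$ we have $v\le\max(u-2\phi,h)$. Hence the functions
\begin{equation}\label{eq:ab}
a=u+U^\lambda,\qquad b=v-U^\lambda+2\ell
\end{equation}
are bounded above.

In $\Ocal$, these are the functions of Proposition~\ref{prop:glue} for $\alpha=u-2\phi$, plus the harmonic function $\phi+\ell$. Therefore $\max(a,b)$ extends to a subharmonic function on $\C\setminus e$ that is bounded above. Since $e$ is polar, this extension is a constant $M$.

The function $a$ is subharmonic in the connected set $\C\setminus S$, so either $a\equiv M$ or $a<M$ there. Proposition~\ref{prop:glue}(2) excludes the second case. Thus $u=M-U^\lambda$ almost everywhere. Taking Laplacians shows that $\nu_n\to\lambda$ as distributions. The masses of the $\nu_n$ are at most one, so the convergence is weak.

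If $\C\setminus\Gamma$ is connected, the same reasoning gives $b\equiv M$. Then $u$ and $v$ are harmonic in $\C\setminus\Gamma$, and $v-u=2(U^\lambda-\ell)$. Lemma~\ref{lem:cap} gives convergence in capacity. Neither limit depends on the subsequence, which completes the proof.\qed

\subsection{Max-min contours and Hermite--Pad\'e polynomials}

\begin{proof}[Proof of Corollary~\ref{cor:AS}]
Normalize $Q_n$ as before, and put $W_n=\ee^{-2n\Phi}$. By orthogonality,
\[
R_n(z):=\int\frac{Q_n(t)W_n(t)}{z-t}\dd\mu(t)=z^{-n}\int\frac{t^nQ_n(t)W_n(t)}{z-t}\dd\mu(t).
\]
We have $|W_n|\le\ee^{2n(U^\lambda-\ell)}$ on $\Gamma_0$, so both numerators are bounded by $C^n$. Along a subsequence, $Q_n$ and $R_n$ therefore have exponents $u$ in $\C$ and $v$ in $\C\setminus\Gamma_0$, and the functions \eqref{eq:ab} are bounded above. It suffices to check the conclusions of Proposition~\ref{prop:glue}. We add to $e$ the points of $S$ at which the branch of $\Phi$ is discontinuous.

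Near a point of $S\setminus e$ we have $\Gamma_0=S$, by \eqref{eq:coord}. Let $f$ be the Cauchy transform of $\mu$. Then $R_n-Q_nW_nf$ is holomorphic across the arc and grows at most exponentially in $n$. By Example~\ref{ex:measure}, Theorem~\ref{thm:reflection} applies.

Now let $x\in\Gamma_0\setminus S$, and take $a_j$ as in the proof of Proposition~\ref{prop:glue}. Write $R_n=R_n^{(1)}+R_n^{(2)}$, where $R_n^{(1)}$ is the integral over a small disc $\Delta$ centered at $x$. In $\Delta\setminus\Gamma_0$, Hartogs' lemma gives
\[
\limsup_n\tfrac1n\log|R_n^{(1)}|-U^\lambda+2\ell\le\max_{\overline\Delta}(u+2U^\lambda)-U^\lambda<a_j,
\]
provided that $\Delta$ is small enough. The functions $R_n^{(2)}$ are holomorphic in $\Delta$, and have an exponent $h$ along a further subsequence. So $\max(b,a_j)=\max(h-U^\lambda+2\ell,a_j)$ extends subharmonically to $\Delta$. The rest of the proof is unchanged.
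\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HP}]
Normalize $Q_n$ as before. Along a subsequence, let $u$ and $v_j$ be the exponents of $Q_n$ and of $Q_nf_j-P_{n,j}$. For a suitable constant $\ell_j$, the function $D_j=\frac12(U^\lambda+U^{\lambda_j}-\ell_j)$ is $c_j$ times the function $D$ associated with $\Gamma_j$. The functions
\[
a=u+U^\lambda,\qquad b_j=v_j-U^{\lambda_j}+\ell_j
\]
are bounded above, since $v_j\le C-c_j\log|z|$ near $\infty$. They are obtained from $u+D_j$ and $v_j-D_j$ by adding $\frac12(U^{\lambda-\lambda_j}+\ell_j)$, which is harmonic near $\Gamma_j$.

By Proposition~\ref{prop:glue}, $\max(a,b_j)$ is subharmonic across $\Gamma_j$ outside a compact polar set. The other $b_i$ are subharmonic near $\Gamma_j$. Hence $\max(a,b_1,\dots,b_r)$ is a constant $M$.

The set $\C\setminus\bigcup\Gamma_j$ is connected, so by the maximum principle one of these functions is identically $M$ there. If it is $b_j$, then Proposition~\ref{prop:glue}(2) shows that $a$ attains the value $M$. In every case $a\equiv M$, and we finish as before.
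\end{proof}

\section{Contours without the S-property}\label{sec:converse}

In this section we assume the hypotheses of Theorem~\ref{thm:converse}. Then $D$ is continuous, $D=0$ on $S$, and $D\ge0$ on $\Gamma$. We write $|\sigma|$ for the mass of a measure $\sigma$, and $\|\cdot\|_\Gamma$ for the supremum norm on $\Gamma$.

\subsection{Separating two charges}

\begin{lemma}\label{lem:charges}
There are $\delta>0$, a contour $\Gamma'$ obtained from $\Gamma$ by a small deformation of interior subarcs, and positive measures $\sigma$ and $\tau$ with disjoint compact supports, such that $\supp\tau\subset\Gamma$, $U^\tau$ is continuous,
\[
|\sigma|\le1-2\delta,\qquad|\sigma|+|\tau|\ge2,
\]
and $V=U^\sigma+U^\tau+2\phi$ satisfies $\min_{\Gamma'}V>\max_{\supp\tau}V$.
\end{lemma}

\begin{proof}
Away from the endpoints of the arcs of $\Gamma$ and $S$, the function $D$ is smooth up to each side of $S$, and $\lambda$ has a smooth density $\lambda'$. Let $\mathbf n$ be a unit normal. The limits of $\partial_{\mathbf n}D$ from the side into which $\mathbf n$ points and from the other side are
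\[
\beta-\pi\lambda'\qquad\text{and}\qquad\beta+\pi\lambda',
\]
respectively, where $\beta$ is smooth.

If $\beta\equiv0$, then $(\partial_zD)^2$ is continuous, hence holomorphic, across the arcs. The arcs are then trajectories of a quadratic differential, so they are analytic away from its isolated zeros, and the S-property holds. Therefore $\beta\not\equiv0$. Note also that $\lambda'>0$ on a dense open subset of $S$ of full $\lambda$-measure.

We claim that there are finitely many disjoint closed subarcs $J_i$ of this subset, signs $s_i$, and constants $\chi_i\in(0,2)$, such that
\begin{equation}\label{eq:chi}
\chi_i<1+\frac{s_i\beta}{\pi\lambda'}\ \text{ on }J_i,\qquad\sum_i\chi_i\lambda(J_i)>1.
\end{equation}
First take an arc $J_0$ on which $\beta\ne0$. On it we can choose $\chi_0>1$. Then cover all but $\eps$ of the remaining mass by arcs on which $\beta/(\pi\lambda')$ oscillates by less than $\eps$. On each of these, a suitable sign allows $\chi_i=1-\eps$. For small $\eps$ we obtain \eqref{eq:chi}.

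Choose a smooth function $\chi$, supported in the interiors of the $J_i$, with $0\le\chi\le\chi_i$ on $J_i$ and $\int\chi\dd\lambda=1+3\delta>1$. Choose a smooth $\theta\ge0$, also supported in these interiors, with $\theta=1$ on $\supp\chi$. Let $\xi=s_i\theta\mathbf n$ on $J_i$, and $\xi=0$ on the rest of $\Gamma$. For small $t>0$, put $x^t=x+t\xi(x)$. Define
\[
\tau=\chi\lambda,\qquad\sigma_0=(2-\chi)\lambda,\qquad V_t=U^{\sigma_t}+U^\tau+2\phi-2\ell,
\]
where $\sigma_t$ is the image of $\sigma_0$ under $x\mapsto x^t$. Thus $V_0=2D$.

We need two expansions as $t\to0^+$. The first is
\begin{equation}\label{eq:exp1}
V_t(x^t)=2D(x)+t\,k(x)+o(t)\quad\text{uniformly for }x\in\Gamma,
\end{equation}
with $k$ continuous on $\Gamma$. Indeed, $\xi$ is Lipschitz, so
\[
U^{\sigma_t}(x^t)-U^{\sigma_0}(x)=-t\re\int\frac{\xi(x)-\xi(s)}{x-s}\dd\sigma_0(s)+O(t^2),
\]
and the integral is continuous in $x$ by dominated convergence. The remaining term $U^\tau+2\phi$ is $C^1$ up to each side of the $J_i$.

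The second expansion is
\begin{equation}\label{eq:exp2}
V_t(x^t)-V_t(x)=2t\bigl(s_i\beta+\pi(1-\chi)\lambda'\bigr)(x)+o(t)\quad\text{uniformly for }x\in J_i\cap\supp\chi.
\end{equation}
To see this, note that the displaced arcs and the densities of $\sigma_t$ on them depend smoothly on $t$. By the Plemelj--Privalov theorem \cite{Mu}, near $\supp\chi$ the gradient of $U^{\sigma_t}$ is H\"older continuous up to each side of the displaced arc, uniformly in $t$, and its boundary values are continuous in $t$. The segment from $x$ to $x^t$ leaves the layer $\tau$ and approaches the layer $\sigma_t$. By the jump relations, the derivative of $V_t$ along it is
\[
2s_i\beta-\pi\chi\lambda'+\pi(2-\chi)\lambda'+o(1),
\]
which gives \eqref{eq:exp2}.

By \eqref{eq:chi}, the right-hand side of \eqref{eq:exp2} is at least $3ct$ for some $c>0$ and all small $t$. The contour $\Gamma$ has empty interior and connected complement. So, by Lavrentiev's theorem, there is a polynomial $T$ with $|k+\re T|<c$ on $\Gamma$. On a large circle around $\Gamma$ there is a positive measure $\omega$ such that $U^\omega-\re T$ is constant inside the circle: take as its density a suitable trigonometric polynomial plus a large constant.

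Set $\sigma=\sigma_t+t\omega$ and $\Gamma'=\{x^t:x\in\Gamma\}$. Near $\Gamma$, the function $V$ equals $V_t+t\re T$ up to an additive constant. By \eqref{eq:exp1} and $D\ge0$,
\[
V_t+t\re T\ge-ct+o(t)\quad\text{on }\Gamma'.
\]
By \eqref{eq:exp1}, \eqref{eq:exp2} and $D=0$ on $S$,
\[
V_t+t\re T\le-2ct+o(t)\quad\text{on }\supp\tau.
\]
Finally, $|\tau|=1+3\delta$, $|\sigma|=1-3\delta+t|\omega|$, and $\Gamma'$ does not meet $\supp\tau$. All the claims hold for small $t$.
\end{proof}

For a polynomial $F$, write $L_n^w(F)=\int_\Gamma F\ee^{-2n\Phi}w\dd z$.

\begin{proposition}\label{prop:block}
Let $w$ be a polynomial on each arc of $\Gamma$. For large $n$ there are monic polynomials $q_n$ with $\deg q_n\le(1-\delta)n$, and weights $w_n\to w$ in $C^\infty(\Gamma)$, such that $L_n^{w_n}$ vanishes on all multiples of $q_n$ of degree at most $2n$.
\end{proposition}

\begin{proof}
Take $q_n$ of degree $\lceil|\sigma|n\rceil$, with zeros on $\supp\sigma$, whose zero counting measures divided by $n$ converge to $\sigma$. Let $F=q_nP$ have degree at most $2n$. Then $\deg P\le|\tau|n$, so by the maximum principle $|P|\ee^{nU^\tau}$ attains its maximum over $\C$ on $\supp\tau$. Now
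\[
|F\ee^{-2n\Phi}|=\bigl(|P|\ee^{nU^\tau}\bigr)\cdot\bigl(|q_n|\ee^{-n(U^\tau+2\phi)}\bigr).
\]
On $\supp\tau$, which is disjoint from $\supp\sigma$, the second factor equals $\ee^{-nV+o(n)}$. On $\Gamma'$ it is at most $\exp(-n\min_{\Gamma'}V+o(n))$, by Hartogs' lemma. Deforming $\Gamma$ to $\Gamma'$ and using Lemma~\ref{lem:charges}, we get
\[
|L_n^w(F)|\le\ee^{-cn}\|F\ee^{-2n\Phi}\|_\Gamma
\]
for large $n$, with $c>0$ independent of $F$ and $n$. By Lemma~\ref{lem:realize}, the restriction of $L_n^w$ to these $F$ is represented by a weight that tends to $0$ in $C^\infty(\Gamma)$. Subtracting it from $w$ gives $w_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

The weights $w$ of Proposition~\ref{prop:block} are dense in $C^\infty(\Gamma)$. Indeed, on each arc we may approximate a high derivative with respect to $z$ uniformly by polynomials, and then integrate.

Call $n$ \emph{normal} for a weight $w$ if $\det\bigl(L_n^w(z^{j+k})\bigr)_{j,k=0}^{n-1}\ne0$. This is an open condition. Under it, $Q_n$ has degree $n$, is unique when taken monic, and depends continuously on $w$.

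\medskip\noindent\emph{Part (1).}
Fix an open disc $\Delta$ with center $z_0$, and an integer $n_0$. Consider the set of weights for which some $n\ge n_0$ is normal and $Q_n$ has at least $\delta n$ zeros in $\Delta$. This set is open, and we show that it is dense.

With $w_n$ and $q_n$ as in Proposition~\ref{prop:block}, put $Q=q_n\cdot(z-z_0)^{n-\deg q_n}$. Choose $\tilde w\in C^\infty(\Gamma)$ such that, for $\deg F\le2n$, the value $L_n^{\tilde w}(F)$ is the sum of the finite residues of $F/Q$. Then $Q$ is orthogonal for the weight $w_n+\eps\tilde w$, for every $\eps$.

The determinant for this weight is a polynomial in $\eps$ with leading coefficient $\pm1$, because $L_n^{\tilde w}(z^j)=0$ for $j<n-1$ and $L_n^{\tilde w}(z^{n-1})=1$. So $n$ is normal for all small $\eps\ne0$, which proves density.

By Baire's theorem, the intersection of these sets over all $n_0$ and all rational discs is residual. A limit of $(\nu_n)$ would give mass at least $\delta$ to every closed disc, which is impossible.

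\medskip\noindent\emph{Part (2).}
Let $\Phi=0$, and write $f_w$ for the Cauchy transform of $w$. By Proposition~\ref{prop:block}, there is a rational function $r_n$ with denominator $q_n$ such that $f_{w_n}-r_n=O(z^{-2n-2})$ at $\infty$.

Fix $z_0\in\C$ and put $m=\lfloor\delta n\rfloor$. By the Bernstein--Walsh and Cauchy inequalities, there is $C=C(z_0)>1$ such that
\[
|F^{(m-1)}(z_0)|\le(m-1)!\,C^n\|F\|_\Gamma,\qquad\deg F\le2n.
\]
Lemma~\ref{lem:realize} therefore gives weights $w_n^\pm\to w$ with
\[
f_{w_n^\pm}-r_n^\pm=O(z^{-2n-2}),\qquad r_n^\pm=r_n\pm(2C)^{-n}(z-z_0)^{-m}.
\]
Let $\Delta$ be a disc centered at $z_0$ with radius less than $(4C)^{-2/\delta}$. For large $n$, the added term has modulus at least $2^n$ on $\Delta$. So, for one of the two signs, $|r_n^\pm|\ge2^n$ on at least half of $\Delta$.

For that sign, let $n'\le n$ be the exact degree of $r_n^\pm$. By Kronecker's theorem on Hankel determinants, $n'$ is normal for $w_n^\pm$, and the corresponding Pad\'e approximant is $\pi_{n'}=r_n^\pm$.

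Given $j$, consider the set of weights that have a normal index $n'$ with $|\pi_{n'}|>j$ on more than a third of the area of $\Delta$. We have just shown that this set is dense, and it is open by Fatou's lemma. Intersect these sets over all integers $j$ and all such discs with rational center and radius. Every disc contains one of them, so (2) follows.\qed

\subsection{Proof of Corollary~\ref{cor:pade}}

Assume (i). Adding the poles of $f$ to $\Gamma$ gives a compact set of zero area with connected complement and the same equilibrium measure. Apply Theorem~\ref{thm:main} to this set, with $W_n=1$. Then $R_n=Q_nf-P_n$ and $\ell-U^\lambda=g_\Gamma$. This gives (ii) with the stated rate, since the finitely many poles in a compact subset of $\C\setminus\Gamma$ have neighborhoods of arbitrarily small capacity.

By Example~\ref{ex:measure}, (ii) implies (iii), because convergence in capacity implies convergence in measure. Finally, (iii) implies (i) by Theorem~\ref{thm:converse}(2).\qed

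\appendix
\section{Some technical lemmas}\label{app}

\begin{lemma}\label{lem:diff}
Let $k$ be subharmonic in a disc $\Delta$ centered on $\R$ and harmonic in $\Delta\setminus\R$, with Riesz measure $\varrho$. For almost every $x_0\in\R\cap\Delta$ there is a real affine function $L$ with $L(x_0)=k(x_0)$ and
\[
k(z)\le L(z)+\pi\varrho'(x_0)|y|+o(|z-x_0|),\qquad z\to x_0.
\]
\end{lemma}

\begin{proof}
The claim is local and is unaffected by adding a harmonic function. So we may take $k=-U^\varrho$, with $\varrho$ finite and compactly supported on $\R$. Then $k$ is even in $y$, and $k(x+\ii y)$ decreases to $k(x)$ as $|y|$ decreases to $0$.

The function $2\partial_zk$ is the Cauchy transform of $\varrho$. Hence, for almost every $x_0$, the gradient of $k$ has an angular limit $(\gamma,\pi\varrho'(x_0))$ from above, for some real $\gamma$. Integrating the gradient, we find that $k(x_0)$ is finite and that
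\[
k(z)=k(x_0)+\gamma(x-x_0)+\pi\varrho'(x_0)|y|+o(|z-x_0|)
\]
in each region $|y|\ge\eps|x-x_0|$. Outside this region, monotonicity gives $k(z)\le k(x+\ii\eps|x-x_0|)$, which adds an error of at most $\pi\varrho'(x_0)\eps|z-x_0|$. Since $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:cap}
If $F_n$ has a harmonic exponent $\psi$, then $\frac1n\log|F_n|\to\psi$ in capacity on compact sets.
\end{lemma}

\begin{proof}
It suffices to work inside a relatively compact disc. Write $F_n=p_n\tilde F_n$, where $p_n$ is the monic polynomial formed from the zeros of $F_n$ in the disc. The Riesz measures of $\frac1n\log|F_n|$ tend to zero, so $\deg p_n=o(n)$.

Hence $\frac1n\log|p_n|\le o(1)$, and $\frac1n\log|p_n|\to0$ in $L^1$. This convergence also holds in capacity, because $\{|p_n|\le\ee^{-\eps n}\}$ has capacity $\ee^{-\eps n/\deg p_n}$. The harmonic functions $\frac1n\log|\tilde F_n|$ converge to $\psi$ in $L^1$, and therefore locally uniformly.
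\end{proof}

\begin{lemma}\label{lem:realize}
In the setting of Section~\ref{sec:converse}, let $\Lambda_n$ be a linear functional on a space $\mathcal V_n$ of polynomials of degree at most $2n$. Then $\Lambda_n=L_n^{w_n}$ on $\mathcal V_n$ for some $w_n\in C^\infty(\Gamma)$. If $|\Lambda_n(F)|\le\ee^{-cn}\|F\ee^{-2n\Phi}\|_\Gamma$ with a fixed $c>0$, then one can choose $w_n\to0$ in $C^\infty(\Gamma)$.
\end{lemma}

\begin{proof}
Let $G=F\ee^{-2n\Phi}$ with $\deg F\le2n$. The maximum principle for $\log|F|+2nU^\lambda$ off $S$ gives $|G|\le\|G\|_\Gamma\,\ee^{-2nD}$ near $\Gamma$. Since $D$ is continuous and nonnegative on $\Gamma$, for each $\eps>0$ we have $|G|\le\ee^{\eps n}\|G\|_\Gamma$ in a fixed neighborhood of $\Gamma$. Cauchy's estimates then give $\|G^{(j)}\|_\Gamma\le\ee^{o(n)}\|G\|_\Gamma$ for each $j$, uniformly in $F$.

The case $j=1$ shows that $|G|\ge\frac12\|G\|_\Gamma$ on an arc of length $\ee^{-o(n)}$. Consequently
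\begin{equation}\label{eq:BM}
\|G^{(j)}\|_\Gamma\le\ee^{o(n)}\|G\|_{L^2(\Gamma)},\qquad j=0,1,2,\dots
\end{equation}
By the Riesz representation theorem, there is $G_n\in\mathcal V_n\ee^{-2n\Phi}$ with $\Lambda_n(F)=\int_\Gamma F\ee^{-2n\Phi}\,\overline{G_n}\,|\mathrm dz|$ on $\mathcal V_n$. Take $w_n=\overline{G_n}\,|\mathrm dz|/\mathrm dz$. Under the stated bound, \eqref{eq:BM} with $j=0$ gives $\|G_n\|_{L^2(\Gamma)}\le\ee^{-cn+o(n)}$. Applying \eqref{eq:BM} to $G_n$ shows that $w_n\to0$ in $C^\infty(\Gamma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} V.~Alves and G.~L.~F. Silva. The P\'olya-Tchebotarev problem with semiclassical external fields. arXiv:2403.00719, 2024.

\bibitem{BKT} L.~Baratchart, R.~K\"ustner, and V.~Totik. Zero distributions via orthogonality. \emph{Ann. Inst. Fourier}, 55:1455--1499, 2005.

\bibitem{BY1} L.~Baratchart and M.~Yattselev. Multipoint Pad\'e approximants to complex Cauchy transforms with polar singularities. \emph{J. Approx. Theory}, 156:187--211, 2009.

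\bibitem{BY2} L.~Baratchart and M.~Yattselev. Convergent interpolation to Cauchy integrals over analytic arcs. \emph{Found. Comput. Math.}, 9:675--715, 2009.

\bibitem{BY3} L.~Baratchart and M.~Yattselev. Pad\'e approximants to certain elliptic-type functions. arXiv:1205.4480, 2012.

\bibitem{ET} P.~Erd\H os and P.~Tur\'an. On interpolation. III. \emph{Ann. of Math.}, 41:510--553, 1940.

\bibitem{ES} A.~Eremenko and M.~Sodin. The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory. \emph{St. Petersburg Math. J.}, 3:109--136, 1992.

\bibitem{Ga} J.~B. Garnett. \emph{Bounded Analytic Functions}. Academic Press, 1981.

\bibitem{GR} A.~A. Gonchar and E.~A. Rakhmanov. Equilibrium distributions and degree of rational approximation of analytic functions. \emph{Math. USSR-Sb.}, 62:305--348, 1989.

\bibitem{Ho} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.

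\bibitem{KS} A.~B.~J. Kuijlaars and G.~L.~F. Silva. S-curves in polynomial external fields. \emph{J. Approx. Theory}, 191:1--37, 2015.

\bibitem{Lu} D.~S. Lubinsky. Diagonal Pad\'e approximants and capacity. \emph{J. Math. Anal. Appl.}, 78:58--67, 1980.

\bibitem{Ma} A.~P. Magnus. Toeplitz matrix techniques and convergence of complex weight Pad\'e approximants. \emph{J. Comput. Appl. Math.}, 19:23--38, 1987.

\bibitem{Mu} N.~I. Muskhelishvili. \emph{Singular Integral Equations}. Noordhoff, 1953.

\bibitem{NS} J.~Nuttall and S.~R. Singh. Orthogonal polynomials and Pad\'e approximants associated with a system of arcs. \emph{J. Approx. Theory}, 21:1--42, 1977.

\bibitem{Ra80} E.~A. Rakhmanov. On the convergence of Pad\'e approximants in classes of holomorphic functions. \emph{Math. USSR-Sb.}, 40:149--155, 1981.

\bibitem{Ra12} E.~A. Rakhmanov. Orthogonal polynomials and $S$-curves. \emph{Contemp. Math.}, 578:195--239, 2012.

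\bibitem{Ran} T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{ST} E.~B. Saff and V.~Totik. \emph{Logarithmic Potentials with External Fields}. Springer, 1997.

\bibitem{St86} H.~Stahl. Orthogonal polynomials with complex-valued weight function. I, II. \emph{Constr. Approx.}, 2:225--240, 241--251, 1986.

\bibitem{St97} H.~Stahl. The convergence of Pad\'e approximants to functions with branch points. \emph{J. Approx. Theory}, 91:139--204, 1997.

\end{thebibliography}
\end{document}
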